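\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}
\title[A problem of Drasin and Weitsman]{A solution of the Drasin--Weitsman
problem on the proximity function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sets on which the proximity function $m(r,a,f)$ of an entire function of
order $1/2$ and mean type can tend to infinity are characterized. This answers
a question of D.~Drasin and A.~Weitsman. Such sets may be uncountable, but, in
contrast with the case of order greater than $1/2$, not every set of zero
capacity occurs.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a nonconstant entire function, $M(r,f)$ its maximum modulus, and
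$$m(r,a,f)=\frac1{2\pi}\int_0^{2\pi}\log^+\frac1{|f(re^{iy})-a|}\,dy$$
its Nevanlinna proximity function; see \cite{H}. We study the set
$$E(f)=\{a\in\C:\ m(r,a,f)\to\infty\ \text{as}\ r\to\infty\}.$$
It contains the finite deficient values of $f$, and it is classical that its
logarithmic capacity is zero. In 1971 Drasin and Weitsman \cite{DW} proved
that, for each $\rho>1/2$, every set of zero capacity is contained in $E(f)$
for some entire function $f$ of order $\rho$. On the other hand, $E(f)$ is empty
when $\log M(r,f)=o(\sqrt r)$, by Wiman's theorem on the minimum modulus.

At the Canterbury symposium of 1973 Drasin and Weitsman asked how large $E(f)$
can be (a) for entire functions of {\em order $1/2$ and mean type}, and (b) for
meromorphic functions of order at most $1/2$. This is Problem~1.27 in
\cite{HL}. Part (b) was solved by Damodaran \cite{D} and, with the best possible
growth, by Lewis \cite{L} and Eremenko \cite{E1}: once more every set of zero
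capacity occurs. No result on part (a) is recorded in \cite{HL}, and we know of
none. The functions in (a) have no finite deficient values and at most one
finite asymptotic value.

Here we solve part (a). By a {\em potential of rank $k$} we mean a sum
\begin{equation}\label{potential}
U(a)=\sum_{j=1}^{2^k}\lambda_j\log^+\frac1{|a-a_j|},\qquad
\lambda_j\ge0,\quad a_j\in\C,
\end{equation}
where the terms with $\lambda_j=0$ are taken to be zero. Its {\em cost} is
\begin{equation}\label{cost}
\theta=\sum_{j=1}^{2^k}\lambda_j\exp\frac{(\log j)^2}{k}.
\end{equation}
It takes little extra work to treat a whole scale of growth conditions.

\begin{theorem}
Let $\Lambda$ be a positive concave function on $[0,\infty)$. For a set
$E\subset\C$, conditions {\bf A} and {\bf B} below are equivalent.

{\bf A.} $E\subset E(f)$ for a nonconstant entire function $f$ such that
\begin{equation}\label{growth}
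\log M(r,f)\le\sqrt r\,\exp O(\Lambda(\log r)),\qquad r\to\infty.
\end{equation}

{\bf B.} There are potentials $U_k$ of rank $k=1,2,\dots$ such that
$U_k(a)\to\infty$ for every $a\in E$, and whose costs $\theta_k$ are bounded and
satisfy $\sum_{k\le K}\theta_k=O(\Lambda(K))$.
\end{theorem}

Part (a) is the case $\Lambda\equiv1$, in which the requirement on the costs is
simply
$$\sum_{k=1}^\infty\theta_k<\infty.$$
The criterion leads to an exact answer in terms of Hausdorff measures.

\begin{corollary}\label{hausdorff}
Let $g\ge1$ be a continuous nondecreasing function on $[1,\infty)$ such that
$g(s)/s^p$ is nonincreasing for some $p$, and for small $t>0$ put
$$h(t)=\frac{g(\log\log(1/t))}{\log(1/t)}.$$
The set $E(f)$ has zero Hausdorff $h$-measure for every entire function $f$ of
order $1/2$ and mean type if and only if $\int^\infty ds/g(s)=\infty$.
\end{corollary}

Thus for $h(t)=(\log\log(1/t))^p/\log(1/t)$ the measure of $E(f)$ is always zero
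when $p\le1$, and can be positive when $p>1$. In particular, $E(f)$ can be
uncountable, but it cannot contain a compact set of finite positive logarithmic
measure, although such a set has zero capacity. If the type is not restricted,
we get a third answer, which lies strictly between this one and that of
\cite{DW}.

\begin{corollary}\label{order}
A set is contained in $E(f)$ for some entire function $f$ of order $1/2$ if and
only if it can be covered by countably many compact sets of zero capacity.
\end{corollary}

Informally, $\theta_k$ is the angular width of the region where $f$ is
comparatively small, on the circles with $\log r$ comparable to $k$. This width
can be shared among about $e^{\sqrt k}$ values of $f$ with only a bounded loss,
and the weight in (\ref{cost}) is the price of using more values.

The implication {\bf B}$\to${\bf A} is proved in \S2. We use a device from
Eremenko's paper \cite{E2}: a positive harmonic function in a perforated strip
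is continued into the holes as a negative subharmonic function, and the holes are
staggered so as to meet every vertical line. Our holes must also fill a
prescribed part of each line, and we choose them by a counting argument of the
type used by Peres and Schlag \cite{PS}. The entire function is then obtained
from H\"ormander's theorem, as for example in \cite{BGLS}.

The implication {\bf A}$\to${\bf B} is proved in \S4 by combining Carleman's
method \cite{Cm} with the area estimate of \S3. Estimates of this kind for simply
connected domains are due to Jones and Makarov \cite{JM}, and Koskela and Rohde
\cite{KR} approached them through porosity. We need a version with uniform
constants and no assumption of connectedness. We prove it directly, using dyadic
Hausdorff content as in Bourgain's work \cite{B}. The corollaries are derived in
\S5.

{\em Notation}. We write $w=x+iy=\log z$. The area of a plane set $X$ is $|X|$,
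and $B(w,t)$ is an open disc. For a disc or a square $B$, the concentric one with
$t$ times its size is $tB$. The letters $c,C$ denote positive constants that may
change from line to line.

\section{The example}

Let $\|t\|$ be the distance from $t$ to the nearest integer.

\begin{lemma}\label{sieve}
Let $\eta=2^{-m}$, where $m\ge8$ is an integer. For every real $x$ and every
$n\ge1$, the set of $y\in[0,1)$ such that
\begin{equation}\label{avoid}
\|2^i(y+x)\|\ge\eta\quad\text{and}\quad\|2^i(y-x)\|\ge\eta,\qquad 0\le i<n,
\end{equation}
has length at least $e^{-24\eta n}$.
\end{lemma}

\begin{proof}
Call a dyadic interval of length $2^{-i-m}$, $i\ge0$, bad if one of the two
inequalities with this $i$ fails somewhere on it. A dyadic interval of length
$2^{-i}$ contains at most six bad intervals of length $2^{-i-m}$. Let $\sigma_l$
be the length of what remains of $[0,1)$ when all bad intervals of length at
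least $2^{-l}$ are removed. Then $\sigma_l=1$ for $l<m$, and
$$\sigma_l\ge\sigma_{l-1}-6\eta\sigma_{l-m},\qquad l\ge m.$$
We claim that $\sigma_l\ge(1-12\eta)\sigma_{l-1}$. If this holds for the smaller
indices, then $\sigma_{l-1}\ge(1-12m\eta)\sigma_{l-m}\ge\sigma_{l-m}/2$, which
gives the claim for $l$. Hence
$\sigma_{n+m-1}\ge(1-12\eta)^n\ge e^{-24\eta n}$.
\end{proof}

The next lemma supplies the holes for a single potential.

\begin{lemma}\label{block}
Let $\lambda_j\ge0$, $1\le j\le2^k$, let $\theta$ be given by {\rm(\ref{cost})},
and suppose that $\tau=70(\theta+k^{-2})\le1$. Let $I$ be a compact interval and
$$R=\{w:\dist(x,I)<3,\ 0<y<\pi\}.$$
There is a finite family of disjoint open discs $B$, with closures in
$\{w:\dist(x,I)<1,\ 0<y<\tau\}$ and with labels $j(B)$, such that the following
holds with an absolute constant $C_0$.

{\rm(i)} The radius of each disc is at least $e^{-C_0k}$.

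{\rm(ii)} For every $j$ and every $x_0\in I$, the line $x=x_0$ meets the union of
the discs $0.8B$ with $j(B)=j$ in a set of length at least $\lambda_j$.

{\rm(iii)} The harmonic measure $\omega$ of the upper side of $R$ in the domain
$D=R\setminus\bigcup0.9\overline B$ is at least $e^{-C_0k}$ on each ring
$\overline B\setminus0.95B$.
\end{lemma}

\begin{proof}
Let $p$ run through the powers of $2$ with $1\le p\le k$. Divide the indices into
the groups
$$J_1=\{j:(\log j)^2<2k\},\qquad J_p=\{j:pk\le(\log j)^2<2pk\},\quad p\ge2,$$
and put
$$h_p=k^{-3}+8e^p\sum_{j\in J_p}\lambda_j.$$
Then $3\sum h_p\le3k^{-2}+24e\theta\le\tau$. Starting from the real axis, stack
horizontal strips of heights $3h_p$, one for each $p$. The discs with labels in
$J_p$ will lie in the corresponding strip.

Fix $p$, and translate and rescale so that this strip becomes $0<y<3$. Put
$n=\lceil5\sqrt{pk}\,\rceil$, choose $\eta=2^{-m}$ so that
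$2^{-9}\sqrt{p/k}<\eta\le2^{-8}\sqrt{p/k}$, and let $N=n+m$. Since $p\le k$ and
$\#J_p\le e^{\sqrt{2pk}}$, we have
\begin{equation}\label{parameters}
24\eta n\le p,\qquad 2^Ne^{-p}\ge2\,\#J_p,\qquad n/\eta\le Ck,\qquad
1/\eta\le C\sqrt k.
\end{equation}

The lines on which $y+x\in2^{-i}\Z$ or $y-x\in2^{-i}\Z$ will be called lines of
generation $i$. Those of generation $N$ cut the plane into squares with vertical
diagonals of length $2^{-N}$. The centers of the squares lie on the vertical lines
$x\in2^{-N-1}\Z$. The squares centered on one such line form a {\em column}, and
the line is its axis. We use only the columns whose axes are within $2^{-N-2}$ of
the rescaled interval $I$.

By Lemma~\ref{sieve} and (\ref{parameters}), each column has at least
$2^Ne^{-p}$ squares that contain a point satisfying (\ref{avoid}) with
$1\le y\le2$. For every $j\in J_p$ give the label $j$ to
$\lceil2^{N+2}\lambda_j/h_p\rceil$ of these squares. There are enough of them,
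because
$$\sum_{j\in J_p}\lceil2^{N+2}\lambda_j/h_p\rceil
\le\#J_p+2^{N-1}e^{-p}\le2^Ne^{-p}.$$
Our discs are those inscribed in the labelled squares. They lie in $0.9<y<2.1$
and have radius $\rho=2^{-N}/\sqrt8$, which gives (i) after scaling back. A
vertical line within $2^{-N-2}$ of the center of $B$ meets $0.8B$ in a chord of
length at least $2\sqrt{0.08-0.0625}\cdot2^{-N}>2^{-N-2}$. This gives (ii).

To prove (iii), define the quasihyperbolic length of a path in $D$ as
$\int|dw|/\dist(w,\partial D)$. We shall join an arbitrary point of
$\overline B\setminus0.95B$ to a point $x+2i$ with $\dist(x,I)\le2$ by a path of
quasihyperbolic length $O(k)$. At the end point $\omega$ exceeds an absolute
positive constant, since there are no holes above $y=1$. So (iii) will follow from
Harnack's inequality $|\nabla\log\omega|\le2/\dist(w,\partial D)$.

In the rescaled strip that contains $B$, the lines of generation $N$ stay at
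distance at least $0.1\rho$ from the holes of this strip. The lines of generation
$i<n$ stay at distance at least $c\eta2^{-i}$ from these holes, because
(\ref{avoid}) holds with $\eta/2$ in place of $\eta$ throughout every labelled
square. Move radially from the given point to the boundary of its square. Then go
upward along a line of generation $N$ until it meets a line of generation $n-1$,
upward along that line until it meets one of generation $n-2$, and so on, ending
on a line of generation $0$. Stop as soon as $y=2.5$. The holes of the other
strips, and $\partial R$, remain at distance at least $1/2$. Each of the at most
$n+2$ segments has quasihyperbolic length $O(1/\eta)$, so the total is $O(k)$ by
(\ref{parameters}).

It remains to cross the $O(\log k)$ strips that lie higher. A vertical segment
leads from the level $2.5$ of one strip to the level $0.5$ of the next, each level
being measured in the coordinates of its own strip. Its quasihyperbolic length is
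$O(\log k)$, because $k^{-3}\le h_p\le1$. We then move horizontally to the nearest
line of generation $0$ of the new strip and follow it up to the level $2.5$. This
adds $O(\sqrt k)$ by (\ref{parameters}). From the last strip we go vertically to
the line $y=2$ of the original coordinates, which adds $O(\log k)$. The whole path
has quasihyperbolic length $O(k)$, and its horizontal displacement is at most
$3\sum h_p\le1$.
\end{proof}

Now assume {\bf B}, and let $\lambda_{kj}$, $a_{kj}$ be the data of $U_k$. Every
set of two points satisfies {\bf B} (put the mass $k^{-2}$ at each of them), so we
may suppose that $E$ has at least two points. We make three adjustments, all of
which preserve {\bf B}. First, the points $a_{kj}$ with $|a_{kj}|>k$ are moved to
$0$; this does not decrease $U_k(a)$ when $k>|a|+1$. Second, $5^{-k}$ is added to
each $\lambda_{kj}$; this increases $\theta_k$ by at most $(4/5)^k$. Third, all
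masses are multiplied by a small constant. Thus we may assume that
\begin{equation}\label{normal}
|a_{kj}|\le k,\qquad\lambda_{kj}\ge c\,5^{-k},
\end{equation}
and that the numbers $\tau_k=70(\theta_k+k^{-2})$, $k\ge k_0$, do not exceed a
small absolute constant to be specified shortly. Only $k\ge k_0$ will be used.

Put $L=2C_0+10$ and $I_k=[Lk,Lk+L]$. Apply Lemma~\ref{block} to $I_k$ and the
masses $\lambda_{kj}$, and denote the resulting rectangle and domain by $R_k$ and
$D_k$. For odd $k$, reflect them and their discs in the line $y=\pi$. The
rectangles $R_k$ are then disjoint subsets of the strip $0<y<2\pi$.

We first produce a subharmonic function that vanishes on all the discs. For
$\zeta=\xi+it$ with $|t|\le\pi$, the function
$\sigma(\zeta)=(1+e^{-\zeta/4})^{-1}$ satisfies
$$|\sigma(\zeta)|\le\min\{1,e^{\xi/4}\},\qquad
\Im\sigma(\zeta)=\frac{\sin(t/4)}{2(\cosh(\xi/4)+\cos(t/4))}.$$
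Choose $A$ so that $A\,\Im\sigma\ge1$ for $|\xi|\le L+3$, $2\le t\le\pi$, and set
$$\Psi(w)=\frac{w-\pi i}2+A\sum_{k\ge k_0}\tau_k\,\sigma(w-\pi i-Lk),\qquad
u_0=(\Re e^\Psi)^+,\qquad 0\le y\le2\pi.$$
We require $\sup\tau_k\le1$ to be so small that $|\Im\Psi|\le\pi$ everywhere. The
imaginary parts of all terms of $\Psi$ have the sign of $y-\pi$. Hence
$|\Im\Psi|\ge\pi/2$ on the lines $y=0$ and $y=2\pi$, and
$|\Im\Psi|\ge(\pi-\tau_k)/2+\tau_k>\pi/2$ on the discs of $R_k$. So $u_0$ vanishes
on these lines and discs, and its $2\pi i$-periodic extension is continuous and
subharmonic in the plane. Moreover $u_0\to0$ as $x\to-\infty$, and
\begin{equation}\label{u0}
u_0(x+\pi i)\ge e^{x/2},\qquad u_0(x+iy)\le\exp\bigl(x/2+O(\Lambda(x))\bigr),
\qquad x\ge0.
\end{equation}

In each $D_k$ replace $u_0$ by the harmonic function with the same boundary
values. The new function $u$ is continuous and subharmonic. By (\ref{u0}) and
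(iii), for every disc $B=B(w_B,\rho)$ of $R_k$ we have
\begin{equation}\label{ring}
u\ge e^{(Lk-3)/2-C_0k}\ge T_k:=e^{2k}\qquad\text{on}\quad
\overline B\setminus0.95B.
\end{equation}
Consider the subharmonic function
$$v_B(w)=T_k\log\frac{\max\{|w-w_B|,\,0.85\rho\}}{0.9\rho}.$$
By the maximum principle $u\ge v_B$ in $B\setminus0.9B$, and both functions vanish
on the boundary of $0.9B$. Therefore $u$ remains subharmonic if we redefine it as
$v_B$ in $0.9B$. After doing so in all the discs we have
\begin{equation}\label{well}
u\le-T_k/20\qquad\text{on}\quad0.85B.
\end{equation}
All changes are made periodically. The function $\varphi(z)=u(\log z)$, with
$\varphi(0)=0$, is continuous and subharmonic in $\C$. By (\ref{u0}), the maximum
principle and the concavity of $\Lambda$,
$$\varphi(z)\le\sqrt{|z|}\,\exp O(\Lambda(\log|z|)),\qquad|z|\ge1.$$

Choose smooth functions $0\le\chi_B\le1$ with compact support in $B$, equal to $1$
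on $0.95B$, and such that $|\nabla\chi_B|\le C/\rho$. Put
$$P(z)=\sum_{k\ge k_0}\ \sum_{B\subset R_k}a_{k,j(B)}\,\chi_B(\log z),\qquad
0\le\Im\log z<2\pi.$$
This is a smooth function in $\C$, and $|P(z)|\le\log^+|z|$. By (i),
(\ref{normal}), (\ref{ring}) and the conformal invariance of the integral,
$$\int_\C|\bar\partial P|^2e^{-\varphi}\le C\sum_kk^2e^{2C_0k}e^{-T_k}<\infty.$$
H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} states that for a subharmonic
$\varphi$ in $\C$ the equation $\bar\partial v=\bar\partial P$ then has a solution
with
\begin{equation}\label{hormander}
\int_\C|v|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int_\C|\bar\partial P|^2e^{-\varphi}.
\end{equation}
The function $f=P-v$ is entire, and
$\int|f|^2e^{-\varphi^+}(1+|z|^2)^{-2}<\infty$. The mean value inequality on discs
of radius $1$ gives (\ref{growth}).

Let $B$ be a disc of $R_k$ with label $j$. On $0.85B$ we have
$v(e^w)=a_{kj}-f(e^w)$, so (\ref{well}) and (\ref{hormander}) give
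$$\int_{0.85B}|f(e^w)-a_{kj}|^2\,dx\,dy\le e^{-T_k/20+O(k)}.$$
By (i) and the mean value inequality,
$|f(e^w)-a_{kj}|\le\delta_k:=e^{-T_k/50}$ on $0.8B$ when $k$ is large. Now (ii)
yields
$$2\pi\,m(r,a,f)\ge\sum_j\lambda_{kj}\log^+\frac1{|a-a_{kj}|+\delta_k},\qquad
\log r\in I_k.$$
If $|a-a_{kj}|\ge\delta_k$ for all $j$, the right side is at least
$U_k(a)-\theta_k\log2$. Otherwise it is at least $c\,5^{-k}(e^{2k}/50-1)$ by
(\ref{normal}). For $a\in E$ both bounds tend to infinity, and the intervals $I_k$
cover a ray. Thus $m(r,a,f)\to\infty$ on $E$. Since $E$ has two points, $f$ is not
constant. This proves {\bf B}$\to${\bf A}.

\section{The area estimate}

We shall use Frostman's lemma \cite[Chapter II]{Cs}: a compact set whose Hausdorff
content with respect to a gauge $h$ equals $H>0$ carries a probability measure
$\nu$ with $\nu(B(w,t))\le Ch(t)/H$ for all discs.

\begin{lemma}\label{area}
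Let $u\ge0$ be a continuous subharmonic function in the plane, and put
\begin{equation}\label{Zn}
Z=\{u=0\},\qquad Z_n=\{w\in Z:\dist(w,\{u\ge1\})\le2^{-n}\}.
\end{equation}
If $u\le e^K$ on the square $Q_0=[0,1)^2$, where $K\ge0$, then
$$|Z_n\cap Q_0|\le C\exp\Bigl(-\frac{cn^2}{K+n}\Bigr),\qquad n=1,2,\dots,$$
with absolute constants.
\end{lemma}

\begin{proof}
We work with the half-open dyadic squares $Q\subset Q_0$. Let $\ell(Q)$ be the
side length, and let $Q_i(w)$ be the square of side $2^{-i}$ that contains $w$.
Define
$$\Phi(Q)=\frac1{\ell(Q)}\inf\sum_\nu\ell(Q^\nu),$$
where the infimum is over all coverings of $Z\cap Q$ by dyadic squares $Q^\nu$.
Then
\begin{equation}\label{content}
\Phi(Q)=\min\Bigl\{1,\ \frac12\sum\Phi(Q')\Bigr\},\qquad|Z\cap Q|\le\Phi(Q)|Q|,
\end{equation}
the sum being over the four children $Q'$ of $Q$. Call $Q$ {\em full} if
$\Phi(Q)=1$, and {\em thin} otherwise. The average of $\Phi$ over the children is
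at most $\Phi(Q)$ if $Q$ is full, and equals $\Phi(Q)/2$ if $Q$ is thin.

Let $b_i(w)$ be the number of thin squares among $Q_0(w),\dots,Q_{i-1}(w)$. By the
last remark, the integral of $2^{b_i(w)}\Phi(Q_i(w))$ over $Q_0$ does not increase
with $i$. Together with (\ref{content}), this gives
$\int_{Z\cap Q_0}2^{b_n}\le1$, and so
\begin{equation}\label{first}
|\{w\in Z\cap Q_0:b_n(w)\ge n/40\}|\le2^{-n/40}.
\end{equation}

Let $\mathcal T$ be the family of thin squares whose parent is full. Put
$\Phi^*=1$ on full squares and $\Phi^*=\Phi/2$ on thin ones. For every $Q$,
$$\sum_{Q'}\Phi^*(Q')|Q'|+\frac12\sum_{Q'\in\mathcal T}|Q'|\le\Phi^*(Q)|Q|,$$
where again $Q'$ denotes a child of $Q$. Summation over the generations shows that
for every square $R$
\begin{equation}\label{packing}
\sum_{Q\in\mathcal T,\ Q\subsetneq R}|Q|\le2|R|.
\end{equation}

Fix $\eta=2^{-m}\le2^{-5}$, to be chosen later. Divide a square $R$ into cells of
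side $\eta\ell(R)$. The cells form concentric frames, which we number $1,2,\dots$
from the outside. Call $R$ {\em porous} if at least $1/(8\eta)$ frames contain a
thin cell. If $R$ is full, each thin cell lies in some $Q\in\mathcal T$ with
$Q\subsetneq R$, and this $Q$ meets at most $\ell(Q)/(\eta\ell(R))$ frames. So for
a full porous square
$$\ell(R)\le8\sum\{\ell(Q):Q\in\mathcal T,\ Q\subsetneq R,\
\ell(Q)\ge\eta\ell(R)\}.$$
Multiply by $\ell(R)$ and sum over the full porous subsquares $R$ of a given square
$R_0$. For a fixed $Q$, the sides of the squares $R$ that occur add up to at most
$2\ell(Q)/\eta$. Hence (\ref{packing}) gives $\sum|R|\le32|R_0|/\eta$. In
particular, the points that belong to more than $64/\eta$ full porous subsquares of
$R_0$ fill at most half of $R_0$. Let $p(w)$ be the number of full porous squares
containing $w$. Applying the last statement to the maximal dyadic squares in
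$\{p>64l/\eta\}$ that are full, porous, and have $64l/\eta$ full porous strict
ancestors, we get $|\{p>64l/\eta\}|\le2^{-l}$ by induction on $l$. Therefore
\begin{equation}\label{second}
|\{w\in Q_0:p(w)\ge n/40\}|\le Ce^{-c\eta n}.
\end{equation}

Next we show that, with an absolute constant $c_1>0$,
\begin{equation}\label{decay}
\sup_{\frac12R}u\le e^{-c_1/\eta}\sup_Ru\qquad\text{if $R$ is not porous.}
\end{equation}
Let $Q$ be a full square and $\Delta\subset2Q$ the concentric disc of radius
$\ell(Q)$. By Frostman's lemma, $Z\cap\overline Q$ carries a probability measure
$\nu$ with $\nu(B(w,t))\le Ct/\ell(Q)$. Its Green potential $V$ in $\Delta$
satisfies $V\le C$ in $\Delta$ and $V\ge c$ on $\overline Q$. As $u$ vanishes on
the support of $\nu$, the maximum principle gives $u\le(1-V/C)\sup_\Delta u$. Thus
$$\sup_Qu\le(1-c)\sup_{2Q}u.$$
Let $R^l$ be the closed square left when the first $l$ frames are removed from
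$R$. If $l\ge2$ and all cells of the frame $l$ are full, it follows from the
maximum principle that $\max_{R^l}u\le(1-c)\max_{R^{l-2}}u$. When $R$ is not
porous, there are at least $1/(16\eta)$ such indices $l\le1/(4\eta)$ of the same
parity. This proves (\ref{decay}).

We may assume that $n\ge50$. Call an even index $i$, $0\le i\le n-2$, {\em central}
for $w$ if $w\in\frac12Q_i(w)$. With respect to area on $Q_0$ these events are
independent, and each has probability $1/4$. By the exponential bound for the
binomial distribution,
\begin{equation}\label{third}
|\{w\in Q_0:w\text{ has fewer than $n/10$ central indices}\}|\le Ce^{-cn}.
\end{equation}
Let $w\in Z_n\cap Q_0$, and let $i_1<\dots<i_q$ be those of its central indices for
which $Q_i(w)$ is not porous. If $q\ge1$, the closure of $Q_{i_q}(w)$ contains the
closed disc of radius $2^{-n}$ about $w$, and hence a point where $u\ge1$. Also
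$Q_{i+2}(w)\subset\frac12Q_i(w)$ for central $i$. So (\ref{decay}) gives
$1\le e^Ke^{-c_1(q-1)/\eta}$, that is, $q\le1+\eta K/c_1$.

Now let $\eta$ be the largest power of $2$ not exceeding
$\min\{2^{-5},c_1/50\}\,n/(K+n)$. Then $q\le n/25$. If $w$ has at least $n/10$
central indices, more than $n/20$ of the squares $Q_i(w)$, $i<n$, are porous, and
so $b_n(w)\ge n/40$ or $p(w)\ge n/40$. The lemma follows from (\ref{first}),
(\ref{second}) and (\ref{third}).
\end{proof}

\section{The converse}

We begin with two remarks on condition {\bf B}.

First, it is enough to find, for some positive integer $\beta$, potentials $V_k$ of
rank $\beta k$ that have all the other properties listed in {\bf B}. Indeed, a
potential can be regarded as one of higher rank without increasing its cost, so we
can take $U_l=V_{[l/\beta]}$, with $V_0=0$.

Second, {\bf B} is preserved by countable unions. Let $U_k^\nu$ serve the set
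$E_\nu$, $\nu\ge1$. After multiplication by constants we may assume that their
costs satisfy $\theta_k^\nu\le(2e)^{-\nu}$ and
$\sum_{k\le K}\theta_k^\nu\le(2e)^{-\nu}\Lambda(K)$ for all $k$ and $K$. Put
$V_k=\sum_{\nu\le k}U_k^\nu$, giving the $j$th term of $U_k^\nu$ the index
$j'=2^{\nu-1}(2j-1)\le2^{2k}$. Since
$(\log j')^2/(2k)\le\nu+(\log j)^2/k$, this is a potential of rank $2k$ and of cost
at most $\sum_\nu e^\nu\theta_k^\nu$. The first remark now applies.

Let $f$ be as in {\bf A}, and put $F(w)=f(e^w)$. We may assume that $E(f)$ is not
empty, so that the minimum modulus of $f$ is bounded. Fix any $b>1+|f(0)|$ that
exceeds this bound. By the second remark it suffices to prove {\bf B} for the set
$\{a\in E(f):|a|\le b-1\}$. From now on the constants may depend on $f$, $\Lambda$
and $b$.

Choose a smooth convex function $\chi$ that vanishes exactly on $(-\infty,0]$, is
linear near $+\infty$, and has $\chi(\log2)=1$. The function
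$$u=\chi\Bigl(\log\frac{|F|}{2b}\Bigr)$$
is smooth, subharmonic and $2\pi i$-periodic. It vanishes in a left half-plane and
at some point of every vertical line. Define $Z$ and $Z_n$ by (\ref{Zn}), and note
that $Z=\{|F|\le2b\}$ and $\{u\ge1\}=\{|F|\ge4b\}$.

Following Carleman, put
$$\phi(x)=\Bigl(\int_0^{2\pi}u^2\,dy\Bigr)^{1/2}.$$
This function is zero up to some point $x_0$ and positive afterwards, and by
(\ref{growth})
\begin{equation}\label{phigrowth}
\log\phi(x)\le x/2+O(\Lambda(x)).
\end{equation}
For $x>x_0$ we have $\phi'^2\le\int u_x^2\,dy$ and
$\phi\phi''+\phi'^2\ge\int(u_x^2+u_y^2)\,dy$, so $\phi\phi''\ge\int u_y^2\,dy$. Let
$0\le\varepsilon\le1/3$, and let $\vartheta$ be the length of the set
$\{y\in[0,2\pi]:u(x+iy)\le\varepsilon\phi(x)\}$. The periodic function
$(u-\varepsilon\phi)^+$ of $y$ has $L^2$ norm at least $(1-3\varepsilon)\phi$, and
it is positive on intervals of length at most $2\pi-\vartheta$. By Wirtinger's
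inequality,
\begin{equation}\label{carleman}
\frac{\phi''}{\phi}\ge\frac{\pi^2(1-3\varepsilon)^2}{(2\pi-\vartheta)^2}
\ge\frac14+\frac{\vartheta}{4\pi}-5\varepsilon.
\end{equation}
The case $\varepsilon=0$ shows that $\phi$ is convex and that
$e^{x/2}(\phi'-\phi/2)$ is nondecreasing. Hence $\phi'\ge\phi/2$ for $x>x_0$.
(Incidentally, this proves that $\log M(r,f)\ge c\sqrt r$ for large $r$ whenever
$E(f)$ is not empty.)

From now on let $x$ be large, and let $\vartheta(x)$ correspond to
$\varepsilon=x^{-2}$. Put $\alpha=(\vartheta/(4\pi)-5x^{-2})^+\le1$,
$\psi=\phi'+\phi/2$ and $q=\psi/\phi\ge1$. By (\ref{carleman}),
$\psi'\ge\psi/2+\alpha\phi$, and therefore
$$(\log(\phi\psi))'\ge q+\alpha/q\ge1+\alpha.$$
Convexity gives $\psi(x)\le\phi(x+1)$. Integrating and using (\ref{phigrowth}), we
get $\int^K\vartheta(x)\,dx=O(\Lambda(K))$. The numbers
$$d_k=\log\frac{\phi(k+3)}{\phi(k)}-\frac32$$
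are nonnegative, and their partial sums are also $O(\Lambda(K))$ by
(\ref{phigrowth}). So the numbers
$$\Theta_k=\int_k^{k+1}\vartheta(x)\,dx+\min\{d_k,1\}+k^{-2},$$
defined for large $k$, are bounded and satisfy
$\sum_{k\le K}\Theta_k=O(\Lambda(K))$.

Let $S_k=\{w:k\le x<k+1,\ 0\le y<2\pi\}$. Clearly $|Z\cap S_k|\le\Theta_k$. We
claim that for large $k$ and all $n\ge1$
\begin{equation}\label{tail}
|Z_n\cap S_k|\le C\Theta_k\exp\Bigl(-\frac{cn^2}{k+n}\Bigr).
\end{equation}
Since $\Lambda(x)=O(x)$, we have $u\le e^{Ck}$ for $x\le k+1$. Lemma~\ref{area},
applied to seven unit squares, gives (\ref{tail}) without the factor $\Theta_k$.
This settles the case $d_k\ge1$. The case $n\le4\sqrt k$ follows from
$|Z\cap S_k|\le\Theta_k$.

Suppose that $d_k<1$ and $n>4\sqrt k$. Put $l=\lceil\sqrt k\,\rceil\le n/2$ and
$\delta=2^{-l}$. Let $\mu$ be the Riesz measure of $u$. The integral
$\int_0^{2\pi}u\,dy$ is a nonnegative convex function of $x$, so
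$$2\pi\mu(\{x<k+2,\ 0\le y<2\pi\})\le\int_0^{2\pi}u(k+3+iy)\,dy
\le3\phi(k+3)\le C\phi(k).$$
Let $Y$ be the set of $w\in S_k$ such that $\mu(B(w,t))>t\phi(k)$ for some
$t\le2\delta$. By the Vitali covering lemma, $Y$ is covered by discs whose radii
are at most $10\delta$ and have sum at most $C$. Hence $|Y|\le C\delta$. Since
$\sqrt\delta\le Ck^{-2}$, the inequality
$|Z_n\cap Y|\le|Y|^{1/2}|Z_n\cap S_k|^{1/2}$ shows that $Z_n\cap Y$ obeys the bound
(\ref{tail}).

Now let $Q$ be a dyadic square of side $\delta$ that contains a point
$w\in(Z\cap S_k)\setminus Y$. By Jensen's formula, the mean of $u$ over any circle
about $w$ of radius at most $2\delta$ does not exceed $2\delta\phi(k)$. So the mean
of $u$ over $Q$ is at most $C\delta\phi(k)$, and for large $k$ we have
$u\le x^{-2}\phi(x)$ on at least half of $Q$. The total area of these squares is
therefore at most $4\Theta_k$. Applying Lemma~\ref{area} in each of them, after
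rescaling and with $n-l$ in place of $n$, we complete the proof of (\ref{tail}).

We can now define the potentials. For $w\in S_k$ with $|F(w)|<b$ let
$$\rho(w)=\min\{1,\dist(w,\{|F|\ge2b\})\}.$$
For fixed $k$ this function is bounded away from zero. By the Vitali lemma we can
cover $S_k\cap\{|F|<b\}$ by finitely many discs $B_j=B(w_j,\rho_j)$, with centers in
this set and $\rho_j=\rho(w_j)$, such that the discs $\frac15B_j$ are disjoint.
Number them so that $\rho_1\ge\rho_2\ge\cdots$. Comparison of areas gives
\begin{equation}\label{count}
j\le C\rho_j^{-2}.
\end{equation}
All the discs $B_j$ lie in $Z$. If $\rho_j<1$, then $|F-F(w_j)|\ge b$ somewhere on
$\partial B_j$. By the Schwarz lemma $|F-F(w_j)|\ge5b$ somewhere on the boundary of
$5B_j$, and at that point $u\ge1$. Thus $B_j\subset Z_{n-3}$ if $\rho_j\le2^{-n}$
and $n\ge4$. Using (\ref{tail}), periodicity and the disjointness of the discs
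$\frac15B_j$, we obtain, for all real $n\ge0$,
\begin{equation}\label{discs}
\sum_{\rho_j\le2^{-n}}|B_j|\le C\Theta_k'\exp\Bigl(-\frac{cn^2}{k+n}\Bigr),\qquad
\Theta_k'=\Theta_{k-1}+\Theta_k+\Theta_{k+1}.
\end{equation}
With a constant $\gamma\ge1$ to be chosen, put
$$V_k(a)=\sum_{\rho_j>2^{-\gamma k}}|B_j|\log^+\frac1{|a-F(w_j)|}$$
for large $k$, and $V_k=0$ for the remaining $k$.

Let $|a|\le b-1$. On $S_k$ the function $\log^+(1/|F-a|)$ vanishes outside the discs
$B_j$. On $B_j$ it is majorized by the positive superharmonic function
$\log(3b/|F-a|)$, so
$$\int_{B_j}\log^+\frac1{|F-a|}\le
|B_j|\Bigl(\log3b+\log^+\frac1{|a-F(w_j)|}\Bigr).$$
The discs omitted from $V_k$ have total area at most $Ce^{-c\gamma k}$ by
(\ref{discs}). By the Poisson--Jensen formula in $|z|<e^{k+2}$, the norm of
$\log|F-a|$ in $L^2(S_k)$ is $O(\log M(e^{k+2},f))=O(e^{Ck})$, where the constant
in the exponent does not depend on $a$. So we can fix $\gamma$ such that, by the
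Cauchy--Schwarz inequality, the omitted discs contribute $o(1)$ to the integral over
$S_k$. We conclude that
$$2\pi\int_k^{k+1}m(e^x,a,f)\,dx\le V_k(a)+O(1).$$
In particular $V_k(a)\to\infty$ if $a\in E(f)$ and $|a|\le b-1$.

By (\ref{count}), $V_k$ has at most $2^{\beta k}$ terms if the integer $\beta$ is
large. To estimate its cost as a potential of rank $\beta k$, collect the terms with
$$2^{-(i+1)\sqrt k}<\rho_j\le2^{-i\sqrt k},\qquad0\le i\le\gamma\sqrt k.$$
For these terms $\log j\le C(i+1)\sqrt k$ by (\ref{count}), and their total mass is
bounded by (\ref{discs}) with $n=i\sqrt k$. The cost is therefore at most
$$C\Theta_k'\sum_{i\ge0}\exp\Bigl(\frac{C(i+1)^2}\beta-\frac{ci^2}{1+\gamma}\Bigr),$$
which is $O(\Theta_k')$ when $\beta$ is large enough. In view of the first remark,
this proves {\bf A}$\to${\bf B}.

\section{The corollaries}

If $U_k\to\infty$ on $E$, then $E$ is covered by the compact sets
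\begin{equation}\label{compacts}
X_n=\{a:|a|\le n,\ U_k(a)\ge1\ \text{for all}\ k\ge n\}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{hausdorff}]
Put $G(s)=sg(s)$. The integral $\int^\infty ds/g(s)$ converges if and only if
$\sum1/G(\sqrt k)$ does.

Suppose that $f$ has order $1/2$ and mean type, and that $E(f)$ has positive
$h$-measure. The Theorem gives potentials $U_k$ with $\sum\theta_k<\infty$. One of
the sets $X_n$ has positive $h$-measure, so it carries a probability measure $\nu$
with $\nu(B(a,t))\le Ch(t)$ for small $t$. Put $T_j=Aj^3$. Since
$h(e^{-T})=O(T^{-1/2})$, we can fix $A$ so large that, for every $k$, the union over
$j$ of the discs $B(a_{kj},e^{-T_j})$ has $\nu$-measure at most $1/2$. Integrating
the inequality $U_k\ge1$ over the rest of $X_n$, we get for $k\ge n$
$$\frac12\le\sum_j\lambda_{kj}\int_0^{T_j}\nu(B(a_{kj},e^{-s}))\,ds
\le C\sum_j\lambda_{kj}\,G(1+\log j).$$
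The assumptions on $g$ imply that
$$G(1+\log j)\le G(\sqrt k)\max\Bigl\{1,\frac{1+\log j}{\sqrt k}\Bigr\}^{p+1}
\le CG(\sqrt k)\exp\frac{(\log j)^2}k.$$
Hence $\theta_k\ge c/G(\sqrt k)$, and the integral converges.

For the other direction, let $X\subset[0,1]$ be the symmetric Cantor set whose $n$th
stage, $n\ge1$, consists of $2^n$ intervals of length $\ell_n=\exp(-2^ng(n))$. We
have $\ell_{n+1}\le\ell_n/7$, and $h(\ell_n)$ is comparable to $2^{-n}$. So the
natural measure of $X$ gives mass at most $Ch(t)$ to discs of small radius $t$, and
$X$ has positive $h$-measure. Let $a_1,\dots,a_{2^n}$ be the left endpoints of the
intervals of stage $n\ge2$. For $a\in X$ and $1\le l<n$, exactly $2^{n-l-1}$ of them
share with $a$ an interval of stage $l$ but not one of stage $l+1$. Therefore
$$2^{-n}\sum_j\log^+\frac1{|a-a_j|}\ge\frac12\sum_{l=1}^{n-1}g(l)\ge cG(n),\qquad
a\in X.$$
If the integral converges, choose $t_k\to\infty$ with
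$\sum t_k/G(\sqrt k)<\infty$. For $k\ge4$ let $U_k$ be $t_k/G(\sqrt k)$ times the
left side, with $n=[\sqrt k]$. Then $U_k\ge ct_k$ on $X$ and
$\theta_k\le et_k/G(\sqrt k)$. By the Theorem, $X\subset E(f)$ for an entire function
with $\log M(r,f)=O(\sqrt r)$. As $E(f)$ is not empty, $f$ has order $1/2$ and mean
type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
Every locally bounded function on $[0,\infty)$ that is $o(t)$ has a positive concave
majorant that is $o(t)$. So a function $f$ of order $1/2$ satisfies (\ref{growth})
with some $\Lambda(t)=o(t)$, and the Theorem gives potentials for $E(f)$ with
$\liminf\theta_k=0$. If one of the sets (\ref{compacts}) had positive capacity, it
would carry a probability measure $\nu$ with
$\sup_b\int\log^+(1/|a-b|)\,d\nu(a)<\infty$. Then
$1\le\int U_k\,d\nu\le C\theta_k$ for all large $k$, which is impossible.

Conversely, let $X_1\subset X_2\subset\cdots$ be nonempty compact sets of zero
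capacity. The Chebyshev constant of $X_n$ is zero, so there is a monic polynomial of
some degree $N_n\ge1$, with zeros $a_j$, whose modulus on $X_n$ is at most
$e^{-n^2N_n}$. Then
$$V_n(a)=\frac1{nN_n}\sum_{j=1}^{N_n}\log^+\frac1{|a-a_j|}\ge n,\qquad a\in X_n.$$
For large $k$ put $U_k=V_{n(k)}$, where $n(k)\to\infty$ so slowly that
$N_{n(k)}\le2^{\sqrt k}$. We have $\theta_k\le e/n(k)\to0$, so {\bf B} holds for
$\bigcup X_n$ with some $\Lambda(t)=o(t)$. The function given by the Theorem has
order at most $1/2$, and its order is exactly $1/2$ because $E(f)$ is not empty.
\end{proof}

\end{document}
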